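\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\a{\mathfrak a}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\X{{\bf X}}
\def\I{\mathcal I}
\def\Sy{\mathcal S}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\la{\lambda}
\def\La{\Lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf On the product formula for hypergeometric functions of type $BC$ with arbitrary positive multiplicities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spherical functions of the non-compact Grassmannians are Heckman--Opdam hypergeometric functions of type $BC_p$, for a discrete set of multiplicities. Graczyk and Sawyer found the exact condition under which their product formula has a kernel. We prove that this condition is necessary and sufficient for every positive multiplicity, and we treat any number of factors. We also obtain the sharp criterion in type $A$ for every positive multiplicity. For an arbitrary irreducible root system, we show that an integrable kernel exists when one argument is regular and the other is nonzero.
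\end{abstract}

\section{Introduction}

The non-compact Grassmannians are the symmetric spaces of the groups ${\bf SO}_0(p,q)$, ${\bf SU}(p,q)$ and ${\bf Sp}(p,q)$, $q>p$. Up to a rescaling of the variables, their spherical functions are the Heckman--Opdam hypergeometric functions $F_\la$ of type $BC_p$ on $\a=\R^p$. The multiplicities of the roots $e_i$, $2e_i$ and $e_i\pm e_j$ are
\begin{equation}\label{geom}
(k_1,k_2,k_3)=\Big(\frac{d(q-p)}2,\ \frac{d-1}2,\ \frac d2\Big),\qquad d=1,2,4.
\end{equation}
The functions $F_\la$ exist for all $k\ge0$, although in general no group lies behind them. Our references for this theory are \cite{Op,OpL,Sch}.

Let $\delta$ be the weight function attached to $k$. We say that the \emph{product formula holds} for $X_1,\dots,X_L\in\a$ if there is a Weyl-invariant kernel $K\in L^1(\delta)$ such that
\begin{equation}\label{kernel}
F_\la(X_1)\cdots F_\la(X_L)=\int_\a F_\la(H)\,K(H)\,\delta(H)\,dH,\qquad \la\in i\a .
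\end{equation}
No sign condition is imposed on $K$. On a symmetric space, (\ref{kernel}) means that the convolution of the corresponding orbital measures is absolutely continuous.

For the multiplicities (\ref{geom}) and $L=2$, Graczyk and Sawyer \cite{GS} proved that (\ref{kernel}) holds exactly for the pairs which they called eligible. They treated symmetric spaces of type $A$ in \cite{GSA} and of types $C$ and $D$ in \cite{GSC}. Gupta and Hare \cite{GH} extended these criteria to $L$ factors. All these proofs use the group.

Without a group, the left side of (\ref{kernel}) is a priori only the transform of a distribution (compare \cite{Tr}). Rank one was settled by Flensted-Jensen and Koornwinder \cite{FK}. R\"osler \cite{Ro} showed that the distribution is a probability measure for the multiplicities (\ref{geom}) with real $q>2p-1$, and Voit \cite{Vo} obtained formulas for a two-parameter family with $k_3=1$. The recent results \cite{MS,JJLW} for general $k$ concern a different measure, the one which represents a single eigenfunction as a Laplace transform.

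In this paper we prove the theorem of \cite{GS} for all positive values of the three parameters.

\begin{quote}\it
Let $k_1,k_2\ge0$, $k_1+k_2>0$ and $k_3>0$. The product formula holds for $X_1,\dots,X_L$ if and only if they are eligible. The kernel then has compact support and lies in $L^{1+\epsilon}(\delta)$ for some $\epsilon>0$.
\end{quote}

Eligibility is recalled in Definition \ref{elig}. Its necessity is Proposition \ref{Nec} and its sufficiency is Theorem \ref{Main}. Necessity comes from comparing the degree of an exponential polynomial with its order of vanishing. For sufficiency we cut the spectrum into pieces and replace the root system, on each piece, by a parabolic subsystem. The algebra in this step is modelled on the reduction theorems of Lusztig \cite{Lu} and of Bezrukavnikov and Etingof \cite{BE}. The outcome is a count of roots, which refines the one used by Wright \cite{Wr} for sums of adjoint orbits.

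Section \ref{App} gives applications to Grassmannians with a real parameter $q$, to convolution powers and to other root systems.

\section{Basic properties}

Our induction requires general root systems. Let $R$ be a crystallographic root system, possibly non-reduced, in a Euclidean space $\a$ of dimension $\ell$. We write $\alpha(x)=\langle\alpha,x\rangle$. The positive roots, the indivisible roots, the root lattice and the Weyl group are denoted by $R^+$, $R_0$, $Q$ and $W$. A \emph{weight} is a vector $\nu\in\a$ with $\langle\nu,\alpha^\vee\rangle\in\Z$ for all $\alpha\in R$. We do not require that $R$ span $\a$; on $R^\perp$ everything below reduces to Euclidean Fourier analysis.

The multiplicity $k$ is always \emph{positive}: $k\ge0$ and $k_\alpha+k_{2\alpha}>0$ for $\alpha\in R_0$. Put $\rho=\frac12\sum_{R^+}k_\alpha\alpha$, $\kappa=\sum_{R^+}k_\alpha$ and
\[
\delta(x)=\prod_{\alpha\in R^+}\Big|2\sinh\frac{\alpha(x)}2\Big|^{2k_\alpha},\qquad
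\varpi(\la)=\prod_{\alpha\in R^+}(1+|\alpha(\la)|)^{2k_\alpha}.
\]
The Cherednik operators are
\[
T_\xi=\partial_\xi+\sum_{\alpha\in R^+}k_\alpha\alpha(\xi)\Delta_\alpha-\rho(\xi),\qquad
\Delta_\alpha=\frac{1-s_\alpha}{1-e^{-\alpha}} .
\]
There is a unique analytic function $G_\la$ with $T_\xi G_\la=\la(\xi)G_\la$ and $G_\la(0)=1$. Its average $F_\la(x)=|W|^{-1}\sum_wG_\la(wx)$ is $W$-invariant in $\la$, and $G_{-\rho}=1$. We write $G(x)$ for the function $\la\mapsto G_\la(x)$. For a compactly supported distribution $m$ we put $\hat m(\la)=\langle m,G_\la\rangle$. We use the following facts from \cite{Op}; see also \cite{Ch,OpL,Sch}.

\begin{enumerate}
\item[(P1)] $G(x)$ is entire and $|G_\la(x)|\le|W|^{1/2}e^{|x||\re\la|}$. For $x$ in a compact set,
$|\partial_\la^\beta\partial_x^{\beta'}G_\la(x)|\le C(1+|\la|)^{|\beta'|}e^{|x||\re\la|}$.

\item[(P2)] The map $f\mapsto\widehat{f\delta}$ is a bijection from $C_c^\infty(\a)$ onto the Paley--Wiener functions. These are the entire $h$ with $|h(\la)|\le C_N(1+|\la|)^{-N}e^{\tau|\re\la|}$ for all $N$ and some \emph{type} $\tau$. A bound on the type gives a bound on the support. The inverse map is
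\[
\I h(z)=\int_{i\a}h(\la)\,G_\la(-z)\,\gamma(\la)\,d\la .
\]
Up to a constant, $\gamma$ is a product over $\alpha\in R_0^+$ of quotients of Gamma functions of $\langle\la,\alpha^\vee\rangle$. Each factor depends only on $k_\alpha$ and $k_{2\alpha}$, and its $j$th derivative is $O((1+|\alpha(\la)|)^{2k_\alpha+2k_{2\alpha}-j})$. In particular $|\gamma|\le C\varpi$.

\item[(P3)] For $f\in C_c^\infty(\a)$,
\[
\int|f|^2\delta={\rm const}\int_{i\a}\sum_{w\in W}\Big|\int f(x)G_\la(wx)\delta(x)\,dx\Big|^2|{\bf c}(\la)|^{-2}d\la ,
\]
where $|{\bf c}(\la)|^{-2}\asymp\varpi(\la)\prod_{R_0^+}\min(1,|\alpha(\la)|^2)$.

\item[(P4)] If $\nu$ is a weight, then $e^\nu$ is a finite combination of functions $G_\la$, each of which is a combination of the $e^{\nu'}$ with $\nu'\in(\nu+Q)\cap{\rm conv}(W\nu)$. These are the non-symmetric Jacobi polynomials.
\end{enumerate}

{\bf The action of the affine Weyl group.} An \emph{affine root} is a function $b(\la)=\langle\la,\alpha^\vee\rangle+n$ with $\alpha\in R_0$ and $n\in\Z$. The reflections $s_b\la=\la-b(\la)\alpha$ generate $\widetilde W=W\ltimes Q$. We write $t_\nu$ for the translation by $\nu$. The \emph{simple} affine roots are those which are positive on the alcove
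\[
\A=\{\la\in\a:\ 0<\langle\la,\alpha^\vee\rangle<1\ \text{for all }\alpha\in R_0^+\}
\]
and define its walls. Put $k_b=k_\alpha+2k_{2\alpha}$ for even $n$ and $k_b=k_\alpha$ for odd $n$. This function is $\widetilde W$-invariant.

The group $\widetilde W$ acts on functions on $\a$ by $(t_\nu w)f=e^\nu\,f\circ w^{-1}$, $w\in W$. It acts on distributions on the right by $\langle mw,f\rangle=\langle m,wf\rangle$. For simple $b$ and any polynomial $P$ we have Cherednik's relation \cite{Ch,OpL}
\[
s_b\,P(T)-(P\circ s_b)(T)\,s_b=-k_b\,\frac{P-P\circ s_b}{b}(T).
\]
(For $BC_p$ and $b=1-2\la_1$, the identities $s_b\Delta_{e_1\mp e_j}s_b=1-\Delta_{e_1\pm e_j}$ reduce it to a direct computation in rank one.) It shows that $(b(\la)s_b+k_b)G_\la$ is an eigenfunction with eigenvalue $s_b\la$. Evaluating at $0$, we see that it equals $(b(\la)+k_b)G_{s_b\la}$. Therefore, for simple $b$,
\begin{equation}\label{sigma}
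\widehat{ms_b}=\sigma_b\hat m,\qquad\text{where}\quad \sigma_bh=h\circ s_b+k_b\,\frac{h\circ s_b-h}{b}.
\end{equation}

{\bf The distribution of a product.} By (P2), every test function is a superposition of the $G_\la$, $\la\in i\a$. Hence compactly supported distributions and finite measures are determined by their transforms on $i\a$.

Let $\X=(X_1,\dots,X_L)$. Take Paley--Wiener functions $\psi$ of bounded type which tend to $1$ boundedly on $i\a$. Then $\delta\,\I(\psi\prod_lG(X_l))$ converges to the compactly supported distribution $\mu_\X$ with
\[
\hat\mu_\X=G(X_1)\cdots G(X_L).
\]
Let $\bar\mu_\X$ be the average of the $\mu_{\X'}$ over $\X'\in W^L\X$. Its transform is $\prod_lF_\la(X_l)$. Thus $\bar\mu_\X$ is $W$-invariant by (\ref{sigma}), and $\langle\bar\mu_\X,1\rangle=1$. Consequently \emph{(\ref{kernel}) holds if and only if $\bar\mu_\X=K\delta$.}

\medskip
{\bf Singular elements in type $BC_p$.} Here $R^+$ consists of the $e_i$, the $2e_i$ and the $e_i\pm e_j$, $i<j$. We put $k_0=k_1+k_2$.

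\begin{definition}
An element $X\in\R^p$ has \emph{configuration} $[s_1,\dots,s_r;u]$ if $u$ of its entries vanish and the distinct absolute values of the others occur $s_1,\dots,s_r$ times. We put $S(X)=\max(s_1,\dots,s_r,2u)$.
\end{definition}

\begin{definition}[\cite{GS,GH}]\label{elig}
The elements $X_1,\dots,X_L$ are \emph{eligible} if
\[
\sum_{l=1}^L\big(2p-S(X_l)\big)\ge2p .
\]
\end{definition}

For two elements this reads $S(X)+S(Y)\le2p$. Note that $S(X)>p$ forces $S(X)=2u$.

\section{Necessity of the eligibility condition}

An \emph{exponential polynomial} is a finite sum $P=\sum c_\nu e^\nu$ whose exponents $\nu$ are weights. Its \emph{width} in the direction $\theta\in\a$ is $\max\nu(\theta)-\min\nu(\theta)$, over the exponents of $P$. Consider the finite families $(\theta_j)$ whose span contains $X$, and on which all roots and all exponents of $P$ take integer values. Let $d_P(X)$ be the least sum of the widths of $P$ in the directions of such a family.

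\begin{lemma}\label{degree}
Let $R$ be arbitrary and let $P$ be a real $W$-invariant exponential polynomial. Suppose that $P$ vanishes at $X_L$ to an order $o>d:=\sum_{l<L}d_P(X_l)$. Then $P=0$ on $\supp\mu_\X$.
\end{lemma}

\begin{proof}
Fix a weight $\nu$ and let $f=P^Me^\nu$. Write $f=\sum c_\la G_\la$ as in (P4) and put
\[
H(x_1,\dots,x_{L-1})=\langle\mu_{(x_1,\dots,x_{L-1},X_L)},f\rangle=\sum c_\la G_\la(x_1)\cdots G_\la(x_{L-1})G_\la(X_L).
\]
Apply to $H$ a monomial in the Cherednik operators of the variables $x_l$ and evaluate at $0$. The result is the value at $X_L$ of the corresponding monomial applied to $f$. Each $T_\xi$ lowers the order of vanishing on the orbit $WX_L$ by at most one. So the result is $0$ for all monomials of degree less than $Mo$.

It follows that $H$ vanishes at $0$ to order at least $Mo$. Indeed, the $T_\xi$ act on the lowest homogeneous term of $H$ as rational Dunkl operators $D_\xi$. These have no common kernel in any degree $j>0$, because $\sum x_iD_{e_i}=j+\sum k_\alpha(1-s_\alpha)$ is invertible there.

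Now substitute $x_l=\sum_jt_{lj}\theta_{lj}$, where $(\theta_{lj})_j$ realizes $d_P(X_l)$. By (P4) and the invariance of $P$, the function $H$ becomes an exponential times a polynomial in the $e^{t_{lj}}$ of total degree at most $Md+C(\nu)$. For large $M$ its order of vanishing at $t=0$ exceeds this degree, so it is zero. Hence
\[
\langle\mu_\X,P^Me^\nu\rangle=0\qquad\text{for all large }M.
\]
The image of $e^\nu\mu_\X$ under $P$ is thus a compactly supported distribution on $\R$ whose high moments vanish. It is therefore supported at $0$. So $\langle\phi(P)\mu_\X,e^\nu\rangle=0$ for every smooth $\phi$ which vanishes near $0$ and every weight $\nu$. Exponential polynomials are dense in $C^\infty(\a)$, whence $\phi(P)\mu_\X=0$.
\end{proof}

For a finite set $O\subset\a$, let $n_O(x)$ be the number of $\alpha\in O$ with $\alpha(x)\ne0$. The next corollary takes the place of the subadditivity of the rank of matrices. We need it in Section \ref{Suf}.

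\begin{cor}\label{rank}
Let $O$ be a finite set of weights, distinct up to sign and permuted by $W$ up to sign. Suppose that each $X_l$ lies in the span of a family $(\theta_j)$ on which $R\cup O$ takes integer values and such that $\sum_j\sum_{\alpha\in O}|\alpha(\theta_j)|\le n_O(X_l)$. Then
\[
n_O(z)\le n_O(X_1)+\dots+n_O(X_L)\qquad\text{for all }z\in\supp\mu_\X .
\]
\end{cor}

\begin{proof}
Let $n$ be the right side; we may assume $n<|O|$. Let $P$ be the elementary symmetric function of degree $n+1$ of the $\sinh^2(\alpha/2)$, $\alpha\in O$. It vanishes exactly where $n_O\le n$. Its order at $X_L$ is at least $2(n+1-n_O(X_L))$, and $d_P(X_l)\le2n_O(X_l)$. Lemma \ref{degree} applies.
\end{proof}

\begin{proposition}\label{Nec}
Let $R=BC_p$. If $X_1,\dots,X_L$ are not eligible, then there is $y\ge0$ such that $\bar\mu_\X$ is supported in the union of the hyperplanes $z_i=\pm y$. In particular the product formula does not hold.
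\end{proposition}

\begin{proof}
At most one element has $S(X_l)\le p$, so we may suppose that $S(X_l)=2u_l$ for $l<L$. Choose $y\ge0$ so that $P(z)=\prod_i(\cosh z_i-\cosh y)$ has order $S(X_L)$ at $X_L$. The width of $P$ in each direction $e_i$ is $2$. Hence
\[
\sum_{l<L}d_P(X_l)\le\sum_{l<L}2(p-u_l)<S(X_L).
\]
The same holds for every tuple in $W^L\X$, and Lemma \ref{degree} gives the first assertion. The second follows since $\bar\mu_\X\ne0$.
\end{proof}

\section{Sufficiency of the eligibility condition}\label{Suf}

Up to Proposition \ref{crit}, the root system is arbitrary. A subsystem $\Psi=R\cap\xi^\perp$, $\xi\in\a$, is called \emph{parabolic}. We give it the positive roots $\Psi\cap R^+$ and the restricted multiplicity. Its objects carry a superscript: $G^\Psi$, $\I^\Psi$, $\mu^\Psi_\X$, $W^\Psi$, and so on. We put
\[
U_\Psi=\{\eta\in\a:\ \alpha(\eta)\ne0\text{ for all }\alpha\in R\setminus\Psi\},\qquad
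n_{R,\Psi}(x)=\sum_{\alpha\in R^+\setminus\Psi,\ \alpha(x)\ne0}k_\alpha .
\]
Both are $W^\Psi$-invariant.

\medskip
{\bf Symbols.} The parameter $\La$ runs over $1,2,4,\dots$. We write $f\lessapprox g$ if $f\le C_\epsilon\La^\epsilon g$ for every $\epsilon>0$. We work with families $a=a_\La$ of Paley--Wiener functions whose type is bounded independently of $\La$. Their inverse transforms are supported in a fixed ball.

Such a family is \emph{negligible} if it is $O((\La+|\la|)^{-N})$ on $i\a$ for all $N$. The same bound then holds in every strip $|\re\la|\le C$. For an open set $U\subset\a$, the family is a \emph{symbol in $\Sy(U)$} if there is a compact $\Omega\subset U$ such that, in every strip and for all $\beta$ and $N$,
\[
|\partial^\beta a|\lessapprox\La^{-|\beta|},\qquad\qquad
a(\la)=O((\La+|\la|)^{-N})\quad\text{when }\im\la\notin\La\Omega .
\]

Let $a^0$ be a smooth function on $i\a$, supported in $i\La\Omega$, with $|\partial^\beta a^0|\lessapprox\La^{-|\beta|}$. Multiply its Euclidean inverse Fourier transform by a fixed test function equal to $1$ near $0$. This produces a symbol, the \emph{regularization} of $a^0$, which differs from $a^0$ on $i\a$ by $O((\La+|\la|)^{-N})$. Therefore, modulo negligible terms:
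\begin{itemize}
\item symbols can be split by partitions of unity;
\item each $a\in\Sy(U)$ equals $a\tilde a$, where $\tilde a\in\Sy(U)$ is a cut-off;
\item if $a\in\Sy(U_\Psi)$ and $\alpha\in R\setminus\Psi$, then $a$ is the product of $\alpha(\la)+{\rm const}$ with an element of $\La^{-1}\Sy(U_\Psi)$.
\end{itemize}
Let $a\in\Sy(U_\Psi)$, let $\nu\in\a$ and let $b$ be an affine root of $\Psi$. Then $a\circ s_b\in\Sy(U_\Psi)$. The functions $a\circ t_\nu-a$ and $(a\circ s_b-a)/b$ are averages of first derivatives of $a$, and they lie in $\La^{-1}\Sy(U_\Psi)$.

Finally put $\omega(x)=\prod_{\alpha\in R^+}(1+\La|\alpha(x)|)^{k_\alpha}$. This function is $W$-invariant, and on compact sets
\begin{equation}\label{omega}
\delta(x)\le C\La^{-2\kappa}\omega(x)^2,\qquad \omega(x)\le C\,\omega(x')\,(1+\La|x-x'|)^\kappa .
\end{equation}

\begin{lemma}\label{L2}
For each $C_0$, uniformly for $x$ in a compact set,
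\[
\int_{\la\in i\a,\ |\la|\le C_0\La}|G_\la(x)|^2\varpi(\la)\,d\la\lessapprox\La^{\ell+2\kappa}\omega(x)^{-2}.
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Put $\eta=\La^{-1-\epsilon}$ and $v_\la(x)=(G_\la(wx))_{w\in W}$. Suppose first that $|\alpha(x)|\ge\eta$ for all roots. The eigenvalue equations give $|\nabla v_\la|\le C\eta^{-1}|v_\la|$ on a ball of radius $c\eta$ about $x$. For small $c$, Gronwall's lemma gives $|v_\la-v_\la(x)|\le\frac12|v_\la(x)|$ on this ball. Apply (P3) to a non-negative bump function on the ball. We get
\begin{equation}\label{away}
\int_{|\la|\le2C_0\La}|v_\la(x)|^2|{\bf c}(\la)|^{-2}d\la\le\frac{C}{\eta^{\ell}\delta(x)}\le C\La^{C'\epsilon}\La^{\ell+2\kappa}\omega(x)^{-2},
\end{equation}
where $C'$ depends only on $\a$, $R$ and $k$.

For general $x$ and $\la$, fix a $W$-orbit on which $|\alpha|\ge1$ for all roots. Choose in it $\xi$ in a closed chamber containing $x$, and $\xi'$ in a closed chamber containing $\im\la$. By (P1), the function $g(t)=G_{\la+it\La^{-\epsilon}\xi'}(x+t\eta\xi)$ satisfies $g^{(N)}=O(\La^{-N\epsilon})$ on $[0,N]$. Taking the $N$th finite difference, we find
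\[
|g(0)|\le C_N\big(|g(1)|+\dots+|g(N)|+\La^{-N\epsilon}\big).
\]
For $t=1,\dots,N$, the bound (\ref{away}) applies at the shifted point, where $\omega\ge\omega(x)$. At the shifted parameter, $|{\bf c}|^{-2}\ge c\La^{-C'\epsilon}\varpi(\la)$. We conclude by taking $N$ large, squaring and integrating.
\end{proof}

The next lemma says that, at frequencies in $\La U_\Psi$, the passage from $R$ to $\Psi$ is a local operation.

\begin{lemma}\label{local}
Let $\Psi$ be parabolic, possibly equal to $R$, and let $a\in\Sy(U_\Psi)$. Put $A_a(x,z)=\I^\Psi(aG(x))(z)$. For every $N$, uniformly for $x$ and $z$ in a compact set,
\[
|A_a(x,z)|\lessapprox\frac{\La^{\ell+2\kappa^\Psi}}{\omega(x)\,\omega^\Psi(z)}\,\big(1+\La\dist(z,Wx)\big)^{-N}.
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{The case $N=0$.} If $\Omega\subset U_\Psi$ is compact, then $\varpi^\Psi\asymp\La^{2\kappa^\Psi-2\kappa}\varpi$ on $i\La\Omega$. Apply the Cauchy--Schwarz inequality and Lemma \ref{L2}, once for $R$ and once for $\Psi$.

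\medskip\noindent
{\bf Step 2.} \emph{Change of alcove.} Let $\varepsilon_x$ be the Dirac mass at $x$ and let $m$ range over $\varepsilon_x\widetilde W$. Each $m$ is an exponential in $x$ times a Dirac mass at a point of $Wx$. Hats refer to the transform for $R$. For $w\in\widetilde W$ put $[m]_w=\widehat{mw}\circ w^{-1}$. Let $c$ be a simple affine root of $R$ and let $b=c\circ w^{-1}$, so that $s_b=ws_cw^{-1}$. Formula (\ref{sigma}), applied to $mw$ and to $mws_c$, gives
\begin{align}
\sigma_b[m]_w&=[ms_b]_w,\label{one}\\
(b+k_b)\big([m]_{ws_c}-[m]_w\big)&=k_b\big([ms_b]_w-[m]_w\big).\label{two}
\end{align}
Let $\M_w$ be the linear span of the terms $a'[m]_w$, with $a'\in\Sy(U_\Psi)$ independent of $x$, and of the uniformly negligible terms. Put $\M=\M_1$ and write $\equiv$ for equality modulo $\La^{-1}\M$.

Call $w$ \emph{good} if $w\A\subset\A^\Psi$. The identity is good. If $w$ and $ws_c$ are both good, the hyperplane $b=0$ meets $\A^\Psi$, so $b$ comes from a root outside $\Psi$. We may then divide symbols by $b+k_b$, and (\ref{two}) gives
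\[
a'[m]_{ws_c}-a'[m]_w\in\La^{-1}\M_w .
\]
The roles of $w$ and $ws_c$ can be exchanged. Since $\A^\Psi$ is convex, any two alcoves in it are joined by a gallery inside it. Therefore
\begin{equation}\label{good}
\M_w=\M\quad\text{and}\quad a'[m]_w\equiv a'\hat m\qquad\text{for every good }w.
\end{equation}

\noindent
{\bf Step 3.} \emph{For $\nu$ in a suitable basis of $\a$, the $\Psi$-transform of $e^\nu A_a(x,\cdot)\delta^\Psi$ is $\equiv e^{\nu(x)}aG(x)$.}

Let $b$ be a simple affine root of $\Psi$. Some alcove inside $\A^\Psi$ has the wall $b=0$, so $b=c\circ w^{-1}$ with $w$ good and $c$ simple. We have the product rule
\[
\sigma_b(a'h)=(a'\circ s_b)\,\sigma_bh+k_b\,\frac{a'\circ s_b-a'}{b}\,h .
\]
Together with (\ref{one}) and (\ref{good}), it shows that $\sigma_b$ preserves $\M$ and that $\sigma_b(a'\hat m)\equiv(a'\circ s_b)\,\widehat{ms_b}$.

If $\nu\in Q^\Psi$, then $t_\nu$ is a product of such reflections $s_b$. By (\ref{sigma}) for $\Psi$, the transform in question is
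\[
\equiv(a\circ t_\nu)\,\widehat{\varepsilon_xt_\nu}\equiv e^{\nu(x)}aG(x).
\]
If $\nu\perp\Psi$, then $e^\nu G^\Psi_\la=G^\Psi_{\la+\nu}$, so the transform is $(aG(x))\circ t_\nu$. For $\nu\in Q\cap\Psi^\perp$ the element $t_{-\nu}$ is good and $G(x)\circ t_\nu=[\varepsilon_xt_\nu]_{t_{-\nu}}$, so (\ref{good}) gives the claim. For $\nu\perp R$ we have $G(x)\circ t_\nu=e^{\nu(x)}G(x)$. These three kinds of vectors span $\a$.

\medskip\noindent
{\bf Conclusion.} By Step 3,
\[
\big(e^{\nu(z)}-e^{\nu(x)}\big)A_a(x,z)=\La^{-1}\sum_jc_j(x)\,A_{a_j}(w_jx,z)+O(\La^{-\infty}).
\]
The sum is finite, with $a_j\in\Sy(U_\Psi)$, $w_j\in W$ and $c_j$ bounded. For some $\nu$ in the basis, $|e^{\nu(z)}-e^{\nu(x)}|\ge c|z-x|$. We iterate $N$ times and use the bound $|A_{a'}|\lessapprox\La^{\ell+2\kappa^\Psi}$ of Step 1. This gives
\[
|A_a(x,z)|\lessapprox\La^{\ell+2\kappa^\Psi}\big(1+\La\dist(z,Wx)\big)^{-N}
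\]
for every $N$. The lemma follows by taking the geometric mean of this bound and that of Step 1, with weights $\epsilon$ and $1-\epsilon$.
\end{proof}

\begin{lemma}\label{transfer}
Let $a\in\Sy(U_\Psi)$ and write $n=n_{R,\Psi}$.

(i) For fixed $X\in\a$ there are $a_{X'}\in\Sy(U_\Psi)$ such that, up to a negligible term,
\[
a\,G(X)=\sum_{X'\in WX}\La^{-n(X')}\,a_{X'}\,G^\Psi(X').
\]

(ii) Uniformly for $z$ in a compact set, $\|\I(aG^\Psi(z))\|_{L^1(\delta)}\lessapprox\omega(z)/\omega^\Psi(z)$.
\end{lemma}

\begin{proof}
(i) We first expand $G^\Psi$ near a point $X'\in WX$. Let $|h|\le h_0$, with $h_0$ small and $X'+h$ regular. By the eigenvalue equations, the vector $v(t)=(G^\Psi_\la(w(X'+th)))_{w\in W^\Psi}$ satisfies on $(0,1]$
\[
v'=\big(D+t^{-1}\Sigma+E(t)\big)v,\qquad
(\Sigma v)_w=\sum_{\alpha\in\Psi^+,\ \alpha(wX')=0}k_\alpha\,(v_{s_\alpha w}-v_w).
\]
Here $D={\rm diag}(\la(wh))$, and $E$ is uniformly bounded and independent of $\la$. The matrix $\Sigma$ is symmetric and negative semidefinite, and $\Sigma v(0)=0$. For any initial value in $\ker\Sigma$, the system is equivalent to the Volterra equation
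\[
v(t)=v(0)+\int_0^t(t/s)^\Sigma\,(D+E(s))\,v(s)\,ds .
\]
Its kernel is bounded, so it has a unique solution, which is entire in $\la$. This solution satisfies $(|v|^2)'\le2(|h||\re\la|+C)|v|^2$. Hence
\begin{equation}\label{B}
G^\Psi_\la(X'+h)=\sum_{w\in W^\Psi}B_w(\la,h)\,G^\Psi_\la(wX'),\qquad |B_w(\la,h)|\le Ce^{|h||\re\la|}.
\end{equation}
By Cauchy's estimates, $|\partial_\la^\beta B_w|\le C|h|^{|\beta|}$ in strips.

Now take a cut-off $\tilde a$ for $a$. Up to a negligible term,
\[
aG(X)=\tilde a\int A_a(X,z)\,G^\Psi(z)\,\delta^\Psi(z)\,dz .
\]
By Lemma \ref{local}, the region outside the balls $|z-X'|\le h_0$ contributes a negligible term. We have $\omega^\Psi(X')/\omega(X')\asymp\La^{-n(X')}$. So Lemma \ref{local} and (\ref{omega}) give
\[
\int_{|h|\le h_0}|h|^j\,|A_a(X,X'+h)|\,\delta^\Psi(X'+h)\,dh\lessapprox\La^{-n(X')-j},\qquad j\ge0.
\]
Inserting (\ref{B}) and using the $W^\Psi$-invariance of $n$, we obtain (i).

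(ii) By (P2), the function $\La^{2\kappa^\Psi-2\kappa}a\gamma/\gamma^\Psi$ can be cut off and regularized to a symbol $a'\in\Sy(U_\Psi)$. Then
\[
\I(aG^\Psi(z))(x)=\La^{2\kappa-2\kappa^\Psi}A_{a'}(-x,-z)+O(\La^{-\infty}).
\]
By Lemma \ref{local} and (\ref{omega}), the product of its modulus with $\delta(x)$ is
\[
\lessapprox\La^\ell\,\frac{\omega(z)}{\omega^\Psi(z)}\,\big(1+\La\dist(x,Wz)\big)^{-\ell-1}.
\]
It remains to integrate in $x$.
\end{proof}

We can now give a general criterion. For parabolic $\Psi\ne R$ put
\[
N_{R,\Psi}(\X)=\sum_{l}n_{R,\Psi}(X_l)-\max\{n_{R,\Psi}(z):\ z\in\supp\mu^\Psi_\X\}.
\]
Let $e(\X)$ be the minimum of
\begin{equation}\label{chain}
\sum_{i=1}^jN_{\Psi_{i-1},\Psi_i}(\X^i).
\end{equation}
The minimum is taken over all chains $R=\Psi_0\supsetneq\dots\supsetneq\Psi_j$ of parabolic subsystems with $j\ge1$, and all tuples with $\X^0=\X$ and $\X^i\in(W^{\Psi_{i-1}})^L\X^{i-1}$. For $R=\emptyset$ we put $e=+\infty$.

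\begin{proposition}\label{crit}
Suppose that $R$ spans $\a$ and that $e(\X)>0$. Then the product formula holds for $\X$, with a compactly supported kernel in $L^{1+\epsilon}(\delta)$ for some $\epsilon>0$.
\end{proposition}

\begin{proof}
We prove by induction on the rank that, whatever the sign of $e(\X)$,
\begin{equation}\label{LP}
\|\I(a\hat\mu_\X)\|_{L^1(\delta)}\lessapprox\La^{-e(\X)}\qquad\text{for all }a\in\Sy(\a\setminus\{0\}).
\end{equation}
Let $\psi_\La$ be the regularization of $\psi(\cdot/\La)$, where $\psi$ is a test function equal to $1$ near $0$. Then $\psi_{2\La}-\psi_\La\in\Sy(\a\setminus\{0\})$. By summation, (\ref{LP}) implies
\begin{equation}\label{low}
\|\I(\psi_\La\hat\mu_\X)\|_{L^1(\delta)}\lessapprox\La^{-\min(e(\X),0)}.
\end{equation}

The sets $U_\Psi$ with $\Psi\ne R$ cover $\a\setminus\{0\}$, so we may take $a\in\Sy(U_\Psi)$. Write $n=n_{R,\Psi}$. Insert cut-offs and apply Lemma \ref{transfer}(i) to each factor. Up to a negligible term, $a\hat\mu_\X$ becomes a sum of terms
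\begin{equation}\label{term}
\La^{-\sum_ln(X'_l)}\,a'\,\widehat{\mu^\Psi_{\X'}},\qquad \X'\in W^L\X,\quad a'\in\Sy(U_\Psi),
\end{equation}
where $\widehat{\mu^\Psi_{\X'}}$ stands for $\prod_lG^\Psi(X_l')$.

Let $\chi$ be the tensor product of the cut-offs $\psi_{C\La}$ of ${\rm span}\,\Psi$ and of $\Psi^\perp$, with $C$ a large power of $2$. Put $J=\I^\Psi(\chi\,\widehat{\mu^\Psi_{\X'}})$. Up to a negligible term,
\[
a'\,\widehat{\mu^\Psi_{\X'}}=\int a'\,G^\Psi(z)\,J(z)\,\delta^\Psi(z)\,dz .
\]
The function $J$ has two properties. First, it is a tensor product, and its Euclidean factor is bounded in $L^1$. So (\ref{low}) for $\Psi$ gives
\[
\|J\|_{L^1(\delta^\Psi)}\lessapprox\La^{-\min(e^\Psi(\X'),0)}.
\]
Second, for each $\epsilon>0$ we have $J(z)=O(\La^{-\infty})$ when $z$ is at distance at least $\La^{\epsilon-1}$ from $W^\Psi\supp\mu^\Psi_{\X'}$. To see this, write $J(z)=\langle\mu^\Psi_{\X'},A_\chi(\cdot,z)\rangle$, where $A_\chi$ is the kernel of Lemma \ref{local} for the pair $\Psi\subset\Psi$. This kernel is $O(\La^{-\infty})$ on the $\frac12\La^{\epsilon-1}$-neighbourhood of the support. Its derivatives are polynomially bounded by (P1). By interpolation they are also $O(\La^{-\infty})$ on a neighbourhood half as wide, which proves the claim.

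For the remaining $z$ we have $\omega(z)/\omega^\Psi(z)\le C\La^{\kappa\epsilon+\max n}$, the maximum being taken over $\supp\mu^\Psi_{\X'}$. By Lemma \ref{transfer}(ii), the image of (\ref{term}) under $\I$ therefore has norm
\[
\lessapprox\La^{-N_{R,\Psi}(\X')-\min(e^\Psi(\X'),0)}\le\La^{-e(\X)}.
\]
This proves (\ref{LP}).

We also have $\|\I(a\hat\mu_\X)\|_\infty\lessapprox\La^{\ell+2\kappa}$. If $e(\X)>0$, it follows that the series
\[
\I(\psi_1\hat\mu_\X)+\sum_\La\I\big((\psi_{2\La}-\psi_\La)\hat\mu_\X\big)
\]
converges in some $L^{1+\epsilon}(\delta)$. Its sum is the density of $\mu_\X$. Since $e$ is constant on $W^L\X$, the average $\bar\mu_\X$ has such a density too.
\end{proof}

We return to $BC_p$, where we need a counting lemma.

\begin{lemma}\label{count}
Let $X_1,\dots,X_L$ be nonzero and eligible, and not all of configuration $[p;0]$. Let $\xi\ne0$. Let $O'$ be the set of roots $e_i$, and $O''$ the set of positive roots $e_i\pm e_j$, which do not vanish at $\xi$. Put
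\[
N'=\sum_ln_{O'}(X_l)-|O'|,\qquad N''=\sum_ln_{O''}(X_l)-|O''| .
\]
Then $N'+2N''>0$ and $N''\ge0$.
\end{lemma}

\begin{proof}
View a vector $X$ as an odd function on $\{\pm1,\dots,\pm p\}$. Then $S(X)$ is the size of its largest level set. Let $B$ be a level set of $\xi$, and put $m=|B|$ and $M=m(2p-m)>0$. Let $\beta_X$ be the number of pairs $i\in B$, $j\notin B$ with $X(i)=X(j)$. Put
\[
D(B)=\sum_l(M-\beta_{X_l})-M .
\]
With $e_{-i}=-e_i$, attach to an ordered pair $(i,j)$ the line through $e_i-e_j$. Each root of $O''$ arises from four pairs, and each root of $O'$ from two. Hence
\begin{equation}\label{sumD}
\sum_BD(B)=4N''+2N' .
\end{equation}

\noindent{\bf Step 1.} \emph{$D(B)>0$.} Let $f$ and $g$ be the probability distributions of the values of $X$ on $B$ and on its complement. With $t=m/2p$,
\begin{equation}\label{beta}
\frac{\beta_X}M=\langle f,g\rangle=\big\langle(1-t)f+tg,\ tf+(1-t)g\big\rangle-t(1-t)|f-g|^2\le\frac{S(X)}{2p},
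\end{equation}
because $tf+(1-t)g$ is the distribution of all the values of $X$. Equality forces all level sets of $X$ to have the same size.

By eligibility, $D(B)\ge0$. Suppose that $D(B)=0$. Then $X_l$ has $d_l\ge2$ level sets of equal size, and $\sum_l(1-1/d_l)=1$. So $L=2$ and both elements have configuration $[p;0]$, which was excluded. By (\ref{sumD}), $N'+2N''>0$.

\medskip\noindent{\bf Step 2.} Let $\xi$ be nonzero on $B$, so that $B\cap-B=\emptyset$. Let $X\ne0$ have $u$ zero entries among its $p$ coordinates, and put $r=p-u$. Let $m_0\le u$ be the number of zeros of $X$ in $B$, and let $m_1=m-m_0\le r$. Put $g_X=M-\beta_X-m_1$. This is a non-negative integer, since it counts the pairs with $j\ne-i$ and $X(i)\ne X(j)$. We claim:
\begin{enumerate}
\item[(a)] $g_X\ge M(1-S(X)/2p)-m$ in all cases;
\item[(b)] $g_X\ge M(1-S(X)/2p)$ if $S(X)>p$;
\item[(c)] $g_X\ge(M-1)/2$ if $S(X)\le p$ and $X$ is not of configuration $[p;0]$.
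\end{enumerate}

Claim (a) follows from (\ref{beta}). In (b) we have $u>r$ and $\beta_X\le m_0(2u-m_0)+m_1(r-1)$. The Cauchy--Schwarz inequality gives $um^2/p\le m_0^2+um_1^2/r\le m_0^2+um_1$. Hence $Mu/p-\beta_X\ge m_1(u-r+1)\ge m_1$, which is (b).

For (c), put $\phi(m,p)=mp-m^2/2$. We must show that $V:=\phi(m,p)-\beta_X$ is at least $m_1-\frac12$. For $m'\le p'$ and $m''\le p''$,
\[
\phi(m'+m'',p'+p'')-\phi(m',p')-\phi(m'',p'')=m'p''+m''(p'-m')\ge0 .
\]
Suppose that a nonzero absolute value occurs in $p'$ coordinates of $X$ and at $m'$ points of $B$. Then it contributes at most $\phi(m',p')$ to $\beta_X$. The zeros contribute $2\phi(m_0,u)$.

If $u\ge1$, these facts give $V\ge m_0(r-u)+m_1(u-m_0)+m_0^2/2$, where $r\ge u$. For $m_0<u$ this is at least $m_1$. For $m_0=u$ it equals $ur-u^2/2\ge r-\frac12$.

If $u=0$, take a least frequent absolute value, with numbers $p'$ and $m'$ as above. Put $p''=p-p'\ge p'$ and $m''=m-m'$. Then $V\ge m'p''+m''(p'-m')$. This is at least $m$ unless $m'=p'=1$. In that case the value contributes $0$ instead of $\phi(1,1)=\frac12$, so $V\ge p-\frac12$. This proves (c).

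\medskip\noindent{\bf Step 3.} \emph{For $B$ as in Step 2, $\sum_lg_{X_l}\ge M-m$.} If at most one $X_l$ has $S(X_l)\le p$, this follows from (a), (b) and eligibility. If two of them have $S(X_l)\le p$ and are not both of configuration $[p;0]$, then (a) and (c) give $M-m-\frac12$; this suffices since the sum is an integer. In the remaining case, two elements have configuration $[p;0]$ and a third has $p<S(X_l)\le2p-2$. Then (a) and (b) give $M-2m+M/p\ge M-m$.

Thus $D(B)\ge\sum_lm_1(X_l)-m$. Over the nonzero levels of $\xi$, the right sides add up to $2N'$. By Step 1 and (\ref{sumD}), $N''\ge0$.
\end{proof}

\begin{theorem}\label{Main}
Let $R=BC_p$, with $k_1,k_2\ge0$, $k_1+k_2>0$ and $k_3>0$. If $X_1,\dots,X_L$ are eligible, then the product formula holds, with a compactly supported kernel in $L^{1+\epsilon}(\delta)$ for some $\epsilon>0$.
\end{theorem}

\begin{proof}
Zero elements affect neither the product nor eligibility, so we discard them. Then $L\ge2$. By Proposition \ref{crit}, it suffices to show that every sum (\ref{chain}) is positive.

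Write $\Psi_j=R\cap\xi^\perp$ with $\xi\ne0$. Define $O'$, $O''$, $N'$, $N''$ as in Lemma \ref{count}, for $\xi$ and the tuple $\X^j$. Let $O'_i$ and $O''_i$ be the parts of $O'$ and $O''$ which lie in $\Psi_{i-1}\setminus\Psi_i$. The group $W^{\Psi_i}$ permutes each of them up to sign. So the counts $n_{O_i'}$ and $n_{O_i''}$ are the same at $X_l^i$ and at $X_l^j$. For some $z_i\in\supp\mu^{\Psi_i}_{\X^i}$, the $i$th term of (\ref{chain}) equals $k_0E_i'+k_3E_i''$, where
\[
E_i'=\sum_ln_{O_i'}(X^i_l)-n_{O_i'}(z_i),\qquad E_i''=\sum_ln_{O_i''}(X^i_l)-n_{O_i''}(z_i).
\]
Clearly $\sum E_i'\ge N'$ and $\sum E_i''\ge N''$.

We apply Corollary \ref{rank} to $\Psi_i$ and $O_i'$, using for $X_l^i$ the coordinate vectors at which it is nonzero. This gives $E_i'\ge0$. Hence $\sum E_i'\ge\max(N',0)$.

\medskip\noindent{\bf (i) Not all elements have configuration $[p;0]$.} The sum (\ref{chain}) is at least $k_0\max(N',0)+k_3N''$. This is positive by Lemma \ref{count}.

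\medskip\noindent{\bf (ii) All elements have configuration $[p;0]$.} Now $N'=(L-1)|O'|>0$, so it is enough to show that $E_i''\ge0$. Let $I=\{s:e_s\in\Psi_i\}$. The system $\Psi_i$ contains all roots supported in $I$, and no root which links $I$ to its complement.

The roots of $O''_i$ which link $I$ to its complement come, up to sign, in pairs $e_t\pm e_s$ with $s\in I$. Exactly one root of each pair is nonzero at $X^i_l$. As $L\ge2$, these pairs contribute non-negatively to $E_i''$.

Let $O$ be the rest of $O_i''$. For a given $l$, let $\epsilon_t$ be the signs of the entries of $X^i_l$. Then $X_l^i$ lies in the span of $\theta=\frac12\sum_{t\notin I}\epsilon_te_t$ and the $e_s$, $s\in I$. The set $\Psi_i\cup O$ takes integer values on these vectors. Moreover $O$ vanishes on these $e_s$, and $\sum_{\alpha\in O}|\alpha(\theta)|=n_O(X_l^i)$. By Corollary \ref{rank}, the contribution of $O$ is non-negative too.
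\end{proof}

The following example shows why the supports must enter the count.

\begin{example}
Let $p=4$ and $L=2$, and take the chain $R\supset\Psi=R\cap\xi^\perp$. For $X=Y=(1,1,0,0)$ and $\xi=(0,0,1,1)$ we have $k_0N'+k_3N''=7k_3-2k_0$, which is negative for large $k_0$. Corollary \ref{rank} shows that $z_3=z_4=0$ on the support of $\mu^\Psi_{(X,Y)}$, and this raises the count to $7k_3$.

For $X=Y=(1,1,-1,-1)$ and $\xi=(1,1,1,1)$ the crude count is $4k_0-2k_3$, which is negative for small $k_0$. Here at least two of the six sums $z_i+z_j$ vanish on the support, and this raises the count to $4k_0$.
\end{example}

\section{Applications}\label{App}

Proposition \ref{Nec} and Theorem \ref{Main} together prove the statement of the introduction. In particular, they remove the integrality of $q$ from the theorem of \cite{GS}. This includes the interval $p<q\le2p-1$, where the integral of \cite{Ro} diverges.

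\begin{cor}
Let $k$ be given by (\ref{geom}), with any real $d\ge1$ and any real $q>p$. The product formula holds for $X$ and $Y$ if and only if $S(X)+S(Y)\le2p$.
\end{cor}

The theorem of \cite{GS} on convolution powers extends as well.

\begin{cor}
Let $R=BC_p$, $p\ge2$, and let $k$ be positive. The product formula holds for any $p$ nonzero elements. It fails for $p-1$ elements of configuration $[1;p-1]$.
\end{cor}

\begin{proof}
For $X\ne0$ we have $2p-S(X)\ge2$, with equality for the configuration $[1;p-1]$.
\end{proof}

We turn to other root systems. For symmetric spaces, the last assertion of the next theorem is due to Graczyk and Sawyer; see the introduction of \cite{GS}. For constant $k$, condition (\ref{W}) is a count of the kind used in \cite{Wr}.

\begin{theorem}\label{general}
Let $R$ be any root system spanning $\a$, and let $k$ be positive. Suppose that, for every parabolic $\Psi\ne R$ and all $w_1,\dots,w_L\in W$,
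\begin{equation}\label{W}
\sum_ln_{R,\Psi}(w_lX_l)>\sum_{\alpha\in R^+\setminus\Psi}k_\alpha .
\end{equation}
Then the product formula holds for $X_1,\dots,X_L$. In particular, if $R$ is irreducible, it holds for every regular $X$ and every $Y\ne0$.
\end{theorem}

\begin{proof}
The sum (\ref{chain}) is at least the difference of the two sides of (\ref{W}) for $\Psi_j$ and $\X^j$. So Proposition \ref{crit} applies.

If $X$ is regular, $n_{R,\Psi}(w_1X)$ equals the right side of (\ref{W}). The span of $R\setminus\Psi$ is stable under every reflection $s_\alpha$, so it is $\a$ when $R$ is irreducible. Hence $n_{R,\Psi}(w_2Y)>0$.
\end{proof}

Finally, the criterion of \cite{GSA} holds for every positive multiplicity.

\begin{theorem}
Let $R=A_{n-1}$, $n\ge3$, and $k>0$. Let $X,Y\in\R^n$ have sum zero, and let $s$ and $t$ be the largest multiplicities of their entries. The product formula holds for $X$ and $Y$ if and only if $s+t\le n$ and the entries of $X$ and $Y$ do not both have multiplicities $(n/2,n/2)$.
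\end{theorem}

\begin{proof}
For sufficiency, repeat Step 1 of Lemma \ref{count} on the index set $\{1,\dots,n\}$. It gives $D(B)>0$ for every level set $B$ of $\xi$. The difference of the two sides of (\ref{W}) is $\frac k2\sum_BD(B)$, so Theorem \ref{general} applies.

For necessity we work in $\R^n$, where adding a constant vector to $X$ or $Y$ only translates $\mu_{(X,Y)}$. If $s+t>n$, normalize the most frequent entries of $X$ and $Y$ to be $0$. Corollary \ref{rank} with $O=\{e_i\}$ shows that some $z_i$ vanishes at each point of the support.

In the exceptional case, $X$ and $Y$ are multiples of vectors $\theta$ with entries $\pm\frac12$. Corollary \ref{rank} with $O=\{e_i+e_j:i<j\}$ gives $n_O(z)\le n(n-2)/2<|O|$ on the support.

In both cases $\bar\mu_{(X,Y)}$ is carried by a null subset of the hyperplane on which $\sum z_i$ is constant.
\end{proof}

\section{Conclusion}

In types $A$, $B$, $C$ and $BC$, the existence of an integrable kernel in the product formula for $X$ and $Y$ depends only on their configurations. It does not depend on the positive multiplicity, nor on the presence of a group.

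For type $D$ and the exceptional root systems we have proved only the sufficient conditions of Proposition \ref{crit} and Theorem \ref{general}. It is natural to ask whether the condition $e(\X)>0$ is necessary for every root system. Our method gives no information on the sign of the kernel.

\end{document}
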